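\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\OG}{\operatorname{OG}}

\begin{document}

\title[Point sets on no real rational curve]
{Real point sets on no real rational curve, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note compares the smallest degree of a real rational curve through $k$ general real points of $\p^n$ with the smallest degree of a complex one. We show that the two can differ for every $n\geq 3$, even when the complex curves move in a family of large dimension.

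In $\p^2$ the two degrees agree, because the Welschinger invariants for real points are positive \cite{W1, IKS}. In $\p^3$, Mikhalkin found $8$ real points that lie on no real rational quartic; see \cite[2.6]{W2}. Koll\'ar \cite[Thm.10]{K} did the same for $2d$ points and every even degree $d$, by placing the points on an elliptic quartic. His method led to the computation of the Welschinger invariants of $\p^3$ in \cite{BG}. For odd $n\geq 5$, Georgieva and Zinger \cite{GZ} proved that many of the counts are odd, which forces real solutions. The examples without real solutions that \cite{K} gives in higher dimensions use conjugate pairs of linear subspaces and curves of degree $\leq 2$. We know of no earlier example with $n\geq 4$ in which the constraints are real points.

Our main result is Theorem \ref{main.thm}. For every $n\geq 3$, it gives an open set of configurations of $2n+2$ real points in $\p^n$ that lie on no real rational curve of degree $\leq 2n-2$. The complex curves of degree $2n-2$ through these points form a family of dimension $n-3$. Any number of the points may be replaced by conjugate pairs. With fewer points we get, in every odd dimension, a zero-dimensional problem without real solutions.

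If $n+2$ is not a power of $2$, then the corresponding statement for $2n+3$ points is false (Proposition \ref{sharp.prop}). Together with \cite{GZ}, the theorem shows that for every odd $n\geq 3$ the largest possible gap between the real and the complex degree is exactly $1$ (Corollary \ref{gap.cor}).

The proof passes to the Gale transform of the points, where a rational curve becomes a quadric of rank $3$; this is explained in Section \ref{sec.1}. Up to sign, a real quadric of rank $3$ has at most one positive eigenvalue. In Section \ref{sec.2} we note that the quadrics with at most one positive eigenvalue that contain a rational normal curve lie strictly on one side of a hyperplane. A single linear equation therefore excludes all of them, and we impose it by moving the points slightly off the curve.

On other homogeneous spaces the gap need not be bounded. In Section \ref{sec.4} we find real Schubert varieties on split quadrics for which the real degree exceeds the complex degree by a constant factor. For points in $\p^n$ with $n\geq 4$, our examples stop at $k=2n+2$; Remark \ref{open.rem} lists what is left open.

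\section{Rational curves and the Gale transform}\label{sec.1}

\begin{say}[Conventions]\label{conv.say}
A {\it real rational curve} is a geometrically irreducible curve of geometric genus $0$ that is defined over $\R$. Its normalization is allowed to have no real points.

Let $\sigma$ be an involution of $\{1,\dots,k\}$. A tuple $P=(p_1,\dots,p_k)$ of points or vectors is {\it real of type $\sigma$} if $\bar p_i=p_{\sigma(i)}$ for every $i$. Tuples of real points correspond to $\sigma=\mathrm{id}$. The point tuples of type $\sigma$ are the real points of a real form of $(\p^n)^k$.

The word {\it open} refers to the Euclidean topology, while {\it general} means outside a proper Zariski closed subset. A nonempty open set of real points of a smooth, geometrically irreducible variety is Zariski dense. Hence it contains a nonempty open set of general points.
\end{say}

\begin{say}[Curves through general points]\label{gen.say}
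For $d\geq 1$ set
$$
\delta=\delta(n,k,d):=(n+1)d+n-3-(n-1)k.
$$
The stack $\Mbar_{0,k}(\p^n,d)$ of stable maps is smooth, proper and irreducible of dimension $nk+\delta$, and its boundary is a divisor \cite{FP}. Let $F_P$ be the fiber of the evaluation map over a general $P\in(\p^n)^k$. It is smooth, it is empty or of pure dimension $\delta$, and the boundary is nowhere dense in it. We use three facts.

\smallskip
(\ref{gen.say}.1) If $d\geq n$, then $k$ general points lie on a complex rational curve of degree $d$ iff $\delta\geq 0$. This is the genus $0$ case of \cite[Cor.1.4]{ALY}.

\smallskip
(\ref{gen.say}.2) Let $P$ be general and real. If there is a real stable map of genus $0$ and degree $\leq d$ through $P$, then there is a real rational curve of degree $\leq d$ through $P$.

Indeed, the stable map lifts to a real point of a smooth chart of the corresponding fiber $F_P$. The real points near it are Zariski dense in a component of the chart, so some of them are off the boundary.

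\smallskip
(\ref{gen.say}.3) Let $P$ be general and $\delta<n-1$. Then the normalization of any rational curve of degree $\leq d$ through $P$ has exactly one point over each $p_i$.

To see this, consider maps $f:\p^1\to\p^n$ of a given degree between $1$ and $d$, with $k+1$ distinct marked points. The equation $f(z_{k+1})=f(z_i)$ has codimension $n$. Its solutions thus have dimension $\leq nk+\delta+1-n<nk$, and they do not dominate $(\p^n)^k$.
\end{say}

\begin{say}[The Gale transform]\label{gale.say}
We recall the classical construction; see \cite{EP}. Let $k=n+m+2$ with $m\geq 1$. Let $P$ be a tuple of $k$ points of $\p^n$ in linearly general position, real of type $\sigma$. Lift it to a tuple of vectors $p_i\in\C^{n+1}$ of the same type and set
$$
W:=\bigl\{w\in\C^k : \textstyle\sum_i w_ip_i=0\bigr\}.
$$
Then $\dim W=m+1$, and a nonzero $w\in W$ has at most $m$ zero coordinates. Call $w$ real if $\bar w_i=w_{\sigma(i)}$ for every $i$.

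Fix a basis of $W$ consisting of real vectors, and let $q_i\in\C^{m+1}$ be the list of their $i$th coordinates. The tuple $(q_1,\dots,q_k)$ is the {\it Gale transform} of $P$. It is real of type $\sigma$ and in linearly general position. The real elements $w\in W$ are identified with the real linear forms on $\C^{m+1}$, the value of $w$ at $q_i$ being $w_i$.

The construction is symmetric in the $p_i$ and the $q_i$. Thus every tuple of type $\sigma$ in linearly general position in $\C^{m+1}$ is a Gale transform. Locally, all choices can be made continuously in $P$.
\end{say}

The next statement is a real version of Goppa duality \cite{EP} in genus $0$.

\begin{prop}\label{gale.prop}
Let $P$ be as in (\ref{gale.say}). Let $C$ be a smooth real curve of genus $0$ and $f:C\to\p^n$ a real morphism of degree $d\leq k-4$. Assume that there are points $z_i\in C(\C)$ with $f(z_i)=p_i$ and $\bar z_i=z_{\sigma(i)}$.

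Then there is a real quadratic form of rank $3$ on $\C^{m+1}$ that vanishes at every $q_i$.
\end{prop}

Proof. The real line bundle
$$
M:=\omega_C(z_1+\cdots+z_k)\otimes f^*\OO_{\p^n}(-1)
$$
has degree $k-2-d\geq 2$. Using $\OO_{\p^n}(-1)\subset\OO_{\p^n}^{n+1}$, view a section $s$ of $M$ as a $\C^{n+1}$-valued meromorphic $1$-form. Its residue at $z_i$ is $w_i(s)p_i$ for some $w_i(s)\in\C$. The number $w_i(s)$ is the value of $s$ at $z_i$ under a fixed isomorphism $M|_{z_i}\cong\C$.

The residues add up to $0$, so we have a linear map $w:H^0(C,M)\to W$. It takes real sections to real vectors. It is injective because $\omega_C\otimes f^*\OO_{\p^n}(-1)$ has negative degree.

A real basis $a,b,c$ of $H^0(C,\omega_C^{-1})$ embeds $C$ as a conic, hence $F(a,b,c)=0$ for a nondegenerate real quadratic form $F$. Since $\deg(M\otimes\omega_C)\geq 0$, this bundle has a nonzero real section $h$. Then $w(ha),w(hb),w(hc)$ are independent real linear forms on $\C^{m+1}$, and
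$$
F\bigl(w(ha),w(hb),w(hc)\bigr)
$$
has rank $3$ and vanishes at every $q_i$. \qed

\section{Quadrics with one positive eigenvalue}\label{sec.2}

We identify a real quadratic form on $\C^{m+1}$ with its symmetric matrix $B=(B_{ab})_{0\leq a,b\leq m}$ and write $B(x,y)$ for the associated $\C$-bilinear form. Let ${\mathcal L}$ be the set of real forms with at most one positive eigenvalue, counted with multiplicity. It is a closed cone. If $B$ has rank $\leq 3$, then $B$ or $-B$ belongs to ${\mathcal L}$.

Write $\nu(t):=(1,t,\dots,t^m)$ for the rational normal curve and set
$$
\tau(B):=\sum_{a=0}^m\frac{B_{aa}}{a+1}.
$$

\begin{lem}\label{neg.lem}
If $0\neq B\in{\mathcal L}$ and $B(\nu(t),\nu(t))=0$ for every $t$, then $\tau(B)<0$.
\end{lem}

Proof. For $t\in\C$ write $\nu(t)=x+\sqrt{-1}\,y$ with $x,y\in\R^{m+1}$. The assumption says that
$$
B(x,x)=B(y,y)\quad\text{and}\quad B(x,y)=0.
$$
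If $B(x,x)>0$, then $x$ and $y$ span a plane on which $B$ is positive definite, which is impossible for $B\in{\mathcal L}$. Therefore
$$
\sum_{a,b}B_{ab}\,t^a\bar t^{\,b}=B\bigl(\nu(t),\nu(\bar t)\bigr)=2B(x,x)\leq 0
\quad\text{for every } t\in\C.
$$
The left side is a nonzero polynomial in $t,\bar t$, so its average over the unit disc is negative. The average of $t^a\bar t^{\,b}$ is $1/(a+1)$ if $a=b$ and $0$ otherwise. Hence the average of the left side is $\tau(B)$. \qed

\begin{prop}\label{quad.prop}
Let $k\geq 2m+2$ and let $\sigma$ be any involution. There is a nonempty open set of tuples $(q_1,\dots,q_k)$ of type $\sigma$ in $\C^{m+1}$ such that no nonzero $B\in{\mathcal L}$ vanishes at all the $q_i$.
\end{prop}

Proof. The forms of norm $1$ in ${\mathcal L}$ make up a compact set, so the condition is open and it is enough to find one tuple. There is a $\sigma$-invariant set of $2m+2$ indices, thus we may assume that $k=2m+2$.

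Choose distinct numbers $t_1,\dots,t_k\in\C$ with $\bar t_i=t_{\sigma(i)}$. Write the Lagrange polynomials as
$$
\prod_{j\neq i}\frac{t-t_j}{t_i-t_j}=\sum_{a=0}^{k-1}\lambda_{ia}t^a.
$$
Interpolating $t^b$ shows that, for $0\leq a,b\leq k-1$,
$$
\sum_i\lambda_{ia}t_i^b=
\begin{cases}1&\text{if } a=b,\\ 0&\text{if } a\neq b.\end{cases}
\eqno{(\ref{quad.prop}.1)}
$$
The leading coefficients $c_i:=\lambda_{i,k-1}$ are nonzero. For real $\epsilon$ define
$$
q_i(\epsilon):=\nu(t_i)+\epsilon v_i,
\quad\text{where}\quad
v_i:=\frac1{c_i}\Bigl(\lambda_{i0},\frac{\lambda_{i1}}2,\dots,\frac{\lambda_{im}}{m+1}\Bigr).
$$
This tuple is real of type $\sigma$.

Let $B$ be any form. The polynomial $B(\nu(t),\nu(t))$ has degree $\leq 2m<k-1$, so (\ref{quad.prop}.1) gives
$$
\sum_i c_iB\bigl(\nu(t_i),\nu(t_i)\bigr)=0
\quad\text{and}\quad
\sum_i c_iB\bigl(v_i,\nu(t_i)\bigr)=\tau(B).
$$
Consequently
$$
\sum_i c_iB\bigl(q_i(\epsilon),q_i(\epsilon)\bigr)
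=2\epsilon\,\tau(B)+\epsilon^2\sum_i c_iB(v_i,v_i).
\eqno{(\ref{quad.prop}.2)}
$$

We claim that the $q_i(\epsilon)$ have the required property for all small $\epsilon\neq 0$. If not, there are nonzero $\epsilon_j\to 0$ and forms $B_j\in{\mathcal L}$ of norm $1$ that vanish at all the $q_i(\epsilon_j)$. Passing to a subsequence, the $B_j$ converge to a nonzero $B\in{\mathcal L}$.

The polynomial $B(\nu(t),\nu(t))$ has $2m+2$ roots $t_i$, so it is zero. Next apply (\ref{quad.prop}.2) to $B_j$, divide by $2\epsilon_j$ and take the limit. The result is $\tau(B)=0$, contradicting Lemma \ref{neg.lem}. \qed

\begin{rem}
The quadrics of rank $\leq 3$ in $\p^m$ form a projective variety of dimension $3m-1$. Thus it takes $3m$ points to exclude them over $\C$, but $2m+2$ points suffice over $\R$.

Linear spaces of matrices whose nonzero members all have at least two positive eigenvalues also occur in the recovery of matrices of rank one; see \cite{WXT, Ke}.
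\end{rem}

\section{Point sets without real rational curves}\label{sec.3}

\begin{thm}\label{main.thm}
Let $n\geq 3$ and $n+4\leq k\leq 2n+2$, and let $\sigma$ be any involution of $\{1,\dots,k\}$. There is a nonempty open set of $k$-tuples $P$ in $\p^n$, real of type $\sigma$, with the following properties.
\begin{enumerate}
\item No real rational curve of degree $\leq k-4$ contains $P$. No real stable map of genus $0$ and degree $\leq k-4$ passes through $P$.
\item If $2k\geq 3n+7$, then the complex rational curves of degree $k-4$ through $P$ form a nonempty family of dimension $2k-3n-7$.
\end{enumerate}
For $k=2n+2$ the degree is $2n-2$ and the dimension is $n-3$.
\end{thm}

Proof. Set $m:=k-n-2$. The inequality $k\leq 2n+2$ is equivalent to $k\geq 2m+2$. The open set of Proposition \ref{quad.prop} contains tuples in linearly general position. By (\ref{gale.say}), there is thus a nonempty open set of tuples $P$ of type $\sigma$ whose Gale transform lies on no real quadric of rank $3$. Shrink it so that it consists of general tuples.

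We have $\delta(n,k,k-4)=2k-3n-7$, and (2) follows from (\ref{gen.say}.1).

Suppose that a real rational curve of degree $\leq k-4$ contains $P$, and let $f:C\to\p^n$ be its normalization. Since $\delta\leq n-3$, there is a unique $z_i\in C(\C)$ over $p_i$ by (\ref{gen.say}.3). Uniqueness implies that $\bar z_i=z_{\sigma(i)}$. Proposition \ref{gale.prop} now gives a real quadric of rank $3$ through the Gale transform, a contradiction. The claim about stable maps follows from (\ref{gen.say}.2). \qed

\medskip
With one more point the situation changes.

\begin{prop}\label{sharp.prop}
Let $n\geq 3$ and assume that $n+2$ is not a power of $2$. Then any $2n+3$ general real points of $\p^n$ lie on a real rational curve of degree $\leq 2n-1$.
\end{prop}

Proof. Here $m=n+1$ and $k=2m+1$. We first find a real quadric of rank $3$ through the Gale transform.

Since $m+1$ is not a power of $2$, there is an $\alpha$ with $0<\alpha<m$ such that $\binom m\alpha$ is even. Split the indices into sets $I,J,R$ of sizes $\alpha$, $m-\alpha$ and $m+1$. Let $W_I,W_J\subset W$ consist of the vectors that vanish on $I$, resp.\ on $J$. By (\ref{gale.say}), $W_I\cap W_J$ is spanned by a real vector $c$ with no zeros on $R$, we have $W_I+W_J=W$, and the restriction $W\to\C^R$ is an isomorphism.

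Two nonzero vectors of $W$ have at most $2m<k$ zeros in total. Hence
$$
\phi:\p(W_I)\times\p(W_J)\to\p(\C^R),\qquad (a,b)\mapsto(a_ib_i)_{i\in R}
$$
is a morphism $\p^{m-\alpha}\times\p^{\alpha}\to\p^m$ given by forms of bidegree $(1,1)$. It is therefore finite of degree $\binom m\alpha$. Its differential at $(c,c)$ is induced by $(a',b')\mapsto\bigl(c_i(a_i'+b_i')\bigr)_{i\in R}$, and is an isomorphism.

The rest of the fiber through $(c,c)$ thus has odd length, so it contains a real point $(a,b)$. After scaling, $a_ib_i=c_i^2$ for all $i$. If $a,b,c$ were dependent, then one of $a,b$ would lie in $W_I\cap W_J$. The equations on $R$ would then make both of them multiples of $c$, which we excluded. So $a,b,c$ are independent.

We now build a real stable map. Apply a real linear substitution to $(a,c,b)$ that preserves $ab-c^2$, chosen so that
$$
(a_i,c_i,b_i)=s_i\,(1,z_i,z_i^2)\quad\text{with } s_i,z_i\in\R
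$$
for all $i$. Let $k'$ be the number of indices with $s_i\neq 0$. Sort these into groups $G_1,\dots,G_h$ according to the distinct values $\zeta_1,\dots,\zeta_h$ of $z_i$.

The independent vectors $c-\zeta_ja$ and $b-\zeta_j^2a$ vanish on $G_j$, hence $|G_j|\leq m-1=n$. It follows that $r_j:=\sum_{i\in G_j}s_ip_i$ is nonzero. Since $a,b,c\in W$, we have $\sum_j r_j\zeta_j^l=0$ for $l=0,1,2$. Expanding at infinity shows that the vector-valued polynomial
$$
\prod_j(z-\zeta_j)\cdot\sum_j\frac{r_j}{z-\zeta_j}
$$
has degree $\leq h-4$. It defines a real map $\p^1\to\p^n$ that sends $\zeta_j$ to $[r_j]$.

If $|G_j|=1$, then $[r_j]$ is the corresponding point $p_i$. Otherwise pick distinct real numbers $y_i$ for $i\in G_j$. The map $y\mapsto\sum_{i\in G_j}s_ip_i/(y-y_i)$ has degree $|G_j|-1$, and it sends $y_i$ to $p_i$ and $\infty$ to $[r_j]$. Attach it at $\zeta_j$. Finally, connect each of the remaining $k-k'$ points by a real line.

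We obtain a real stable map of genus $0$ through all $k$ points, of degree at most
$$
(h-4)+(k'-h)+(k-k')=k-4=2n-1.
$$
Now apply (\ref{gen.say}.2). \qed

\medskip
Let $d_\C(n,k)$ be the smallest degree of a complex rational curve through $k\geq 2$ general points of $\p^n$. Let $d_\R(n,k)$ be the smallest $d$ such that every general set of $k$ real points lies on a real rational curve of degree $\leq d$.

\begin{cor}\label{gap.cor}
Let $n\geq 3$.
\begin{enumerate}
\item If $n+3\leq k\leq 2n+2$, then $d_\R(n,k)=k-3$. If in addition $2k\geq 3n+7$, then $d_\C(n,k)=k-4$.
\item If $n$ is odd, then $\max_k\bigl(d_\R(n,k)-d_\C(n,k)\bigr)=1$.
\end{enumerate}
\end{cor}

Proof. Attaching a real line and using (\ref{gen.say}.2) gives
$$
d_\R(n,k+1)\leq d_\R(n,k)+1.
\eqno{(\ref{gap.cor}.3)}
$$
The rational normal curve through $n+3$ general real points is unique, hence real. So $d_\R(n,n+3)=n$, and $d_\R(n,k)\leq k-3$ for $k\geq n+3$. Part (1) now follows from Theorem \ref{main.thm}, since $\delta(n,k,k-5)=2k-4n-8<0$.

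For (2) it remains to prove the upper bound, which is a consequence of \cite[Cor.1.4]{GZ}. Let $n$ be odd, $x\geq 0$, and set
$$
k_0:=(n+1)x+2,\qquad d_0:=(n-1)x+1.
$$
Then $\delta(n,k_0,d_0)=0$ and $d_0$ is odd. The cited result says that the signed number of real rational curves of degree $d_0$ through $k_0/2$ general conjugate pairs of points is odd. The number of complex curves is therefore odd. So one of them is real whenever the points are real, and $d_\R(n,k_0)\leq d_0$.

Given $k$, write $d_\C(n,k)=k-1-e$ with $e\geq 0$. The inequality $\delta\geq 0$ reads $(n+1)e\leq 2k-4$. For $x:=\lfloor e/2\rfloor$ we thus have $k_0\leq k$, and (\ref{gap.cor}.3) yields
$$
d_\R(n,k)\leq d_0+k-k_0=k-1-2x\leq d_\C(n,k)+1. \qed
$$

\begin{exmp}
For odd $n$, the case $k=(3n+7)/2$ of Theorem \ref{main.thm} is a zero-dimensional problem without real solutions. The first ones are quartics through $8$ points in $\p^3$, which is Mikhalkin's case, septics through $11$ points in $\p^5$, and curves of degree $10$ through $14$ points in $\p^7$. Unlike in $\p^3$, odd degrees occur. For $\p^7$ our results give the following values.
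$$
\begin{array}{c|ccccccccc}
k&10&11&12&13&14&15&16&17&18\\ \hline
d_\C(7,k)&7&8&9&10&10&11&12&13&13\\
d_\R(7,k)&7&8&9&10&11&12&13&13&13
\end{array}
$$
\end{exmp}

\begin{rem}\label{open.rem}
For odd $n$, the proof of Corollary \ref{gap.cor} shows that $d_\R=d_\C$ whenever $e=k-1-d_\C$ is even. Theorem \ref{main.thm} and Proposition \ref{sharp.prop} settle $e=3$. For odd $e\geq 5$ and $n\geq 5$, we have not been able to decide when the gap is $1$. For even $n\geq 4$ we do not know whether the gap is bounded. Our proof of Proposition \ref{sharp.prop} also leaves out $n=6,14,30,\dots$.
\end{rem}

\section{Schubert constraints on quadrics}\label{sec.4}

The examples of this section use a definite quadratic form, as do those of \cite[Sec.4]{K}. Here the constraints are real, and the definite subspace serves as a center of projection. Classical Schubert problems without real solutions appear in \cite{S}.

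\begin{say}[Schubert varieties of codimension $2$]\label{schub.say}
Let $n\geq 7$, and let $V=\R^{n+2}$ carry a quadratic form of signature $(\lfloor n/2\rfloor+1,\lceil n/2\rceil+1)$. It defines the split quadric $Q\subset\p(V)$ of dimension $n$. An isotropic $2$-plane $I\subset V_\C$ determines the Schubert variety
$$
Z(I):=Q\cap\p(I^\perp),
$$
which has codimension $2$ in $Q$.

The isotropic $2$-planes in a nondegenerate quadratic space of dimension $N\geq 5$ form a smooth irreducible variety $\OG(2,N)$ of dimension $2N-7$. We need two dimension counts.

\smallskip
(\ref{schub.say}.1) Those contained in a given hyperplane have codimension $2$.

\smallskip
(\ref{schub.say}.2) If $N\geq 7$, those contained in a given subspace of codimension $2$ have codimension $4$.

\smallskip
Both follow by sorting the planes according to their intersection with the radical of the subspace. The planes that meet the radical trivially have dimension $2N-9$, resp.\ $2N-11$. The others have dimension $\leq N-4$.
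\end{say}

\begin{thm}\label{quadric.thm}
Let $Q$ be as above and set $u:=\lfloor n/2\rfloor+3$, so that $u<n$. For every $k$ there is a nonempty open set of $k$-tuples of real isotropic planes $I_1,\dots,I_k$ such that the following hold for $1\leq d\leq k$.
\begin{enumerate}
\item If $k\leq n(d+1)-3$, then some complex rational curve of degree $d$ on $Q$ meets every $Z(I_i)$.
\item If a real rational curve of degree $d$ on $Q$ meets every $Z(I_i)$, then $2k\leq(n+u)(d+1)-7$.
\item If moreover it meets each $Z(I_i)$ in the image of a real point of its normalization, then $k\leq u(d+1)-4$.
\end{enumerate}
\end{thm}

Proof. We begin over $\C$. Let $R$ be the closure, in the Chow variety, of the set of rational curves of degree $d$ on $Q$. It has dimension $n(d+1)-3$ since $Q$ is homogeneous \cite{FP}. The cycles that meet $\p(I^\perp)$ form a hyperplane section of $R$ in the Chow embedding. By (\ref{schub.say}.1), any given cycle is disjoint from a general $Z(I)$. Thus $k\leq\dim R$ general sections of this kind have a nonempty intersection of the expected dimension, which is not contained in the boundary. This proves (1) for general $I_i$.

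Fix a rational curve on $Q$ with normalization $f$. By (\ref{schub.say}.1), the planes $I$ with $f^{-1}Z(I)\neq\emptyset$ have codimension $\geq 1$. Those for which $f^{-1}Z(I)$ has at least two points have codimension $\geq 2$. Here we use (\ref{schub.say}.2) for pairs of points with different images, and (\ref{schub.say}.1) for the finitely many pairs with the same image. Hence, if the $I_i$ are general, all the sets $f^{-1}Z(I_i)$ are nonempty and $j$ of them have at least two points, then
$$
k+j\leq n(d+1)-3.
\eqno{(\ref{quadric.thm}.4)}
$$

Now choose a subspace $U\subset V$ of signature $(u-2,2)$. Its complement $U^\perp$ is negative definite. The orthogonal projection $\pi:\p(V)\dashrightarrow\p(U)$ is therefore defined at every real point of $Q$. For $I\subset U$ it maps $Z(I)(\R)$ into
$$
\Lambda(I):=\p(I^\perp\cap U).
$$

The space $\Mbar_{0,l}(\p(U),d')$ has dimension $u(d'+1)-4+l$. Suppose that $l>u(d+1)-4$ and $0\leq d'\leq d$. Then this dimension is less than $2l$. By (\ref{schub.say}.1), for $l$ general isotropic planes in $U_\C$ there is no stable map of degree $d'$ whose marked points go to the corresponding $\Lambda(I)$. The real isotropic planes are Zariski dense in $\OG(2,U_\C)$. So we can choose real $I_1^0,\dots,I_k^0\subset U$ such that this holds for all such $d,d',l$ and all subsets of size $l$.

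We claim the following for all real tuples $(I_i)$ in $V$ that are close enough to $(I_i^0)$. If $f:\p^1\to Q$ is a real map of degree $d$, then
$$
\#\bigl\{i : f(\R\p^1)\cap Z(I_i)\neq\emptyset\bigr\}\leq u(d+1)-4.
\eqno{(\ref{quadric.thm}.5)}
$$
Otherwise take a sequence of counterexamples $f_r$ whose tuples converge to $(I_i^0)$. We may assume that they share the same $d$ and the same set of $l>u(d+1)-4$ indices. For each of these indices choose $z_{ir}\in\R\p^1$ that $f_r$ maps to the $i$th Schubert variety.

Since $Q(\R)$ is compact and $\pi$ is continuous on it, a subsequence of the points $\pi f_r(z_{ir})$ converges to a point of $\Lambda(I_i^0)$. The maps $\pi\circ f_r$ have degree $\leq d$. Marked by the $z_{ir}$, with contracted components added where marked points coincide, they give stable maps to $\p(U)$. A limit of these contradicts the choice of the $I_i^0$. This proves (\ref{quadric.thm}.5).

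Take for our open set the general tuples near $(I_i^0)$. Then (3) is a special case of (\ref{quadric.thm}.5). For (2), let $f$ be the normalization of the curve and $j$ the number of indices for which $f^{-1}Z(I_i)$ has no real point. Each of these $j$ sets contains a conjugate pair, so (\ref{quadric.thm}.4) holds. We also have $k-j\leq u(d+1)-4$; this follows from (\ref{quadric.thm}.5) if $j<k$ and is clear if $j=k$. Adding the two inequalities gives (2). \qed

\begin{rem}
For these constraints, complex curves of degree $k/n+O(1)$ suffice. Real curves need degree at least $2k/(n+u)-1$, and at least $k/u-1$ if the incidences are required at real points of the normalization. For large $n$, the resulting lower bounds for the ratio of the degrees approach $4/3$ and $2$. In particular, on a fixed quadric there are spaces of rational curves through general real constraints that have no real points and whose dimension grows linearly with the degree.
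\end{rem}

\end{document}
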